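\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theor}{Theorem}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\operatorname{LL}}

\begin{document}

\title{\textbf{Necessary and sufficient conditions for almost sure rates of $U$-processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1988 Ledoux and Talagrand reduced the law of the iterated logarithm for an arbitrary empirical process to a bound in probability, a variance condition and a moment condition. We obtain such a reduction for $U$-processes of every order, indexed by an arbitrary countable class of kernels, at every regular rate that is polynomially slower than $1/n$. The same conditions characterize the law of the iterated logarithm for degenerate $U$-statistics in a range of Banach spaces, which for order two contains every $L_p$ with $1<p<\infty$. For arbitrary classes they cease to be sufficient at the rate $\log\log n/n$. As an application we show, without entropy assumptions, that the uniform in bandwidth bounds of Dony and Mason for conditional $U$-statistics hold almost surely if and only if they hold in probability, one bandwidth scale at a time.
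\end{abstract}

\section{Introduction and statement of main results}

Let $X,X_1,X_2,\dots$ be independent random variables with law $P$ on a measurable space $\mathcal X$, and let $\mathcal H$ be a countable class of measurable symmetric functions $\varphi:\mathcal X^m\to\R$ with finite envelope $F=\sup_{\varphi\in\mathcal H}|\varphi|$. We regard the class as one kernel $H$ with values in $\ell_\infty(\mathcal H)$, write $\|\cdot\|$ for the supremum norm, and consider the $U$-process
\[
S_n=\sum_{\bi\in I_n^m}H(X_{i_1},\dots,X_{i_m}),
\]
where $I_n^m$ is the set of $m$-tuples of distinct elements of $[n]=\{1,\dots,n\}$. Every measurable symmetric kernel with values in a separable Banach space can be represented in this way. Given $b_n\uparrow\infty$, the Hewitt--Savage law shows that
\begin{equation}\label{Lambda}
\Lambda=\limsup_{n\to\infty}\|S_n\|/b_n
\end{equation}
is almost surely constant. We ask when it is finite. For centered kernels, this is the question of when the $U$-statistics converge to their means almost surely, uniformly over the class, at the rate $b_n/n^m$.

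Bounds of this kind are the main step in the work of Dony and Mason \cite{DM} on the conditional $U$-statistics of Stute \cite{Stute}. Like Einmahl and Mason \cite{EM} and Gin\'e and Mason \cite{GM}, they assume classes of Vapnik--\v Cervonenkis (VC) type. For $m=1$ it is known exactly what such assumptions are needed for. Ledoux and Talagrand \cite{LT88} proved that a centered class satisfies the bounded law of the iterated logarithm (LIL) if and only if $\|S_n\|/\sqrt{n\LL n}$ is bounded in probability, $\sup_\varphi\E\varphi^2<\infty$ and $\E F^2/\LL F<\infty$. Here $\LL x=\log\log(x\vee e^e)$. Einmahl and Li \cite{EL} treated other normalizations.

For $m\ge2$, Lata\l a and Zinn \cite{LZ} characterized the strong laws for a single randomized real kernel. The LIL for a single degenerate kernel was characterized by Gin\'e, Kwapie\'n, Lata\l a and Zinn \cite{GKLZ} for $m=2$, and by Adamczak and Lata\l a \cite{AL,ALH} for all $m$ and in Hilbert spaces. For classes of kernels and for other Banach spaces there are sufficient conditions, due to Arcones \cite{Arc}, Arcones and Gin\'e \cite{AG95} and Gin\'e and Zhang \cite{GZ}, but we know of no counterpart of the theorem of Ledoux and Talagrand. We shall provide one.

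The normalizing sequence is positive and nondecreasing, and for some $1\le p\le2$ it will satisfy
\[
2^{(m-1)/p}<\liminf_{n\to\infty}\frac{b_{2n}}{b_n}\le\limsup_{n\to\infty}\frac{b_{2n}}{b_n}<\infty.\tag{$B.p$}
\]
Thus $(B.1)$ allows every rate $b_n/n^m$ that is regularly varying with index greater than $-1$.

Our conditions are expressed through independent copies $(X_i^{(j)})_{i\ge1}$, $j\in[m]$, of the sample. Put
\[
H_\bi=H(X^{(1)}_{i_1},\dots,X^{(m)}_{i_m}),\qquad D_n=\sum_{\bi\in[n]^m}H_\bi,\qquad n_k=2^k .
\]
For $0\le r\le m$, let $w_r(n)$ be the smallest median of
\begin{equation}\label{Z}
Z_{n,r}=\sup\Big\{\Big\|\sum_{\bi\in[n]^m}\alpha^1_{i_1}\cdots\alpha^r_{i_r}H_\bi\Big\|:\ \alpha^j\in\R^n,\ |\alpha^j|_2\le1\Big\}.
\end{equation}
In particular $Z_{n,0}=\|D_n\|$. For $1\le r\le m$, $\bx\in\mathcal X^r$ and $0<\delta<1$, define the section of $D_n$ at $\bx$ and its quantile by
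\begin{gather*}
D_n(\bx)=\sum_{i_{r+1},\dots,i_m\le n}H(\bx,X^{(r+1)}_{i_{r+1}},\dots,X^{(m)}_{i_m}),\\
Q_{n,\delta}(\bx)=\inf\{t\ge0:\Pb\{\|D_n(\bx)\|>t\}\le\delta\}.
\end{gather*}
For $r=m$ this gives $Q_{n,\delta}=F$. The first condition is that
\[
\|S_n\|/b_n\ \text{ is bounded in probability.}\tag{$C.i$}
\]
The second is that for some $0<\lambda<\infty$, with the convention $\exp\{-1/0\}=0$,
\[
\sum_{r=1}^m\sum_{k=1}^\infty\exp\Big\{-\Big(\frac{\lambda b_{n_k}}{w_r(n_k)}\Big)^{2/r}\Big\}<\infty.\tag{$C.ii$}
\]
The third is that for every $0<\delta<1$ there is $\lambda<\infty$ such that
\[
\sum_{r=1}^m\sum_{k=1}^\infty\Pb\Big\{\max_{\bi\in[n_k]^r}Q_{n_k,\delta}(X^{(1)}_{i_1},\dots,X^{(r)}_{i_r})>\lambda b_{n_k}\Big\}<\infty.\tag{$C.iii$}
\]
In all three, sums of kernels enter only through quantiles of fixed level.

\begin{theo}\label{main}
Let $m\ge1$, let $\mathcal H$ be any class as above, and assume $(B.1)$. Then $\Lambda<\infty$ if and only if $(C.i)$--$(C.iii)$ hold. In that case, if $\lambda_*$ is the infimum of the numbers $\lambda$ satisfying $(C.ii)$,
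\begin{equation}\label{size}
C^{-1}\Lambda\le\lambda_*+\limsup_{k\to\infty}\frac{w_0(n_k)}{b_{n_k}}\le C\Lambda,
\end{equation}
where $C$ depends only on $m$ and $\limsup b_{2n}/b_n$.
\end{theo}

No integrability or degeneracy is assumed, and (\ref{size}) also decides when $\|S_n\|/b_n\to0$ almost surely. For $m=1$ and $b_n=\sqrt{n\LL n}$, condition $(C.iii)$ says that $\E F^2/\LL F<\infty$, and $(C.ii)$ takes the place of the bound on the variances. The terms with $0<r<m$ in $(C.ii)$ have no analogue for empirical processes. They account for a large deviation in $r$ arguments combined with typical behavior in the others.

As an illustration, let $\E F^2<\infty$ and $b_n=n^{m-1/2}\sqrt{\LL n}$. The inequalities of Cauchy--Schwarz and Markov give $w_r(n)=O(n^{m-r/2})$ and $Q_{n,\delta}(\bx)\le\delta^{-1}n^{m-r}\E F(\bx,X_{r+1},\dots,X_m)$. Hence $(C.ii)$ and $(C.iii)$ hold, and only $(C.i)$ remains.

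We next turn to the faster rates of degenerate kernels. Let $\eps_i$ be independent random signs. A Banach space has type $p\in[1,2]$ if $\E\|\sum\eps_ix_i\|^p\le C\sum\|x_i\|^p$ for all finite sequences $(x_i)$, and cotype $q\in[2,\infty)$ if $\sum\|x_i\|^q\le C\,\E\|\sum\eps_ix_i\|^q$. The randomized kernel $H^\eps=\eps_1\cdots\eps_mH(x_1,\dots,x_m)$ is regarded as a kernel for the sample $(X_i,\eps_i)$. We call $H$ canonical if $\E F<\infty$ and $\E H(X,x_2,\dots,x_m)=0$ almost everywhere.

\begin{theo}\label{banach}
Let $m\ge2$, and let $H$ take values in a separable Banach space $B$ of type $p>1$.

(a) Under $(B.p)$, the conclusions of Theorem \ref{main} hold for the kernel $H^\eps$.

(b) Suppose that $p>2-2/m$ and that $B$ has cotype $q$ with $(m-2)q<2(m-1)$. Then
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{\|S_n\|}{(n\LL n)^{m/2}}<\infty\quad\text{a.s.}
\end{equation}
if and only if $H$ is canonical and $H^\eps$ satisfies $(C.i)$--$(C.iii)$ with $b_n=(n\LL n)^{m/2}$.
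\end{theo}

For $m=2$, part (b) covers every separable space of type $p>1$, by Theorem \ref{MP}. For general $m$ it covers $L_s$ when $|1/s-1/2|<1/(2m-2)$. In Hilbert spaces the conditions of \cite{ALH} are more explicit than ours.

The next result shows that for $m=2$ the strict lower bound in $(B.1)$ cannot be relaxed, and that Theorem \ref{banach}(b) fails in general Banach spaces.

\begin{theo}\label{example}
There is a canonical class of order two whose envelope has all exponential moments, and for which $\|S_n\|/n$ is bounded in probability, both $H$ and $H^\eps$ satisfy $(C.i)$--$(C.iii)$ with $b_n=n\LL n$, and yet (\ref{lil}) fails.
\end{theo}

A criterion for arbitrary classes at this rate would thus require a further condition, and we do not provide one.

Our proof of Theorem \ref{main} rests on a two-sided tail inequality for fixed $n$, Lemma \ref{tail}, which also applies to classes that change with $n$. Consider the setting of \cite{DM}. The pairs $(X_i,Y_i)\in\R^2$ are i.i.d., $X_1$ has a bounded density, and $K$ is a bounded measurable function with support in $[-1/2,1/2]$. Stute's estimator is the ratio $U_n(g,h,\bt)/U_n(1,h,\bt)$, where
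\[
U_n(g,h,\bt)=\frac{(n-m)!}{n!\,h^m}\sum_{\bi\in I_n^m}g(Y_{i_1},\dots,Y_{i_m})\prod_{j=1}^mK\Big(\frac{t_j-X_{i_j}}h\Big).
\]
Let $\mathcal F$ be a class of measurable functions $g$ with a measurable envelope $G$. We assume either that $G$ is bounded, in which case we put $s=\infty$, or that for some $2<s<\infty$,
\begin{equation}\label{moment}
\sup_{\bx}\E[G^s(Y_1,\dots,Y_m)\mid(X_1,\dots,X_m)=\bx]<\infty.
\end{equation}
Fix $c_0>0$. For $n\ge m\vee3$ and $h\in\{1,\frac12,\frac14,\dots\}$ set
\begin{gather*}
a_n=c_0\Big(\frac{\log n}n\Big)^{(1-2/s)/m},\qquad v_n(h)=\sqrt{\frac{|\log h|\vee\LL n}{nh^m}},\\
\Delta_n(h)=\sup_{h/2<h'\le h}\ \sup_{g\in\mathcal F}\ \sup_{\bt\in\R^m}|U_n(g,h',\bt)-\E U_n(g,h',\bt)|.
\end{gather*}
For measurability, $(g,h',\bt)$ is restricted to an arbitrary countable set.

\begin{theo}\label{band}
In this setting the following statements are equivalent.

(a) With probability one, $\limsup_{n\to\infty}\max_{h\ge a_n}\Delta_n(h)/v_n(h)<\infty$.

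(b) The family of variables $\Delta_n(h)/v_n(h)$, indexed by the pairs $(n,h)$ with $h\ge a_n$, is bounded in probability.
\end{theo}

Dony and Mason prove (a) when $\mathcal F$ and $\mathcal K=\{K((t-\cdot)/h):t\in\R,\ h>0\}$ are of VC type. This means that for every probability measure and every $0<\eta<1$, the class can be covered by $(A/\eta)^v$ balls in $L_2$ whose radius is $\eta$ times the norm of the envelope. For bounded classes, Theorem \ref{band} lets us impose this on one variable at a time. Sectionwise VC conditions of this kind have been used in learning theory \cite{CM,LM}.

\begin{prop}\label{sections}
Let $G$ be constant and $\mathcal K$ of VC type. Suppose that the classes
\[
\{g(y_1,\dots,y_{j-1},\cdot\,,y_{j+1},\dots,y_m):g\in\mathcal F\}
\]
are of VC type, with $A$ and $v$ independent of $j$ and of the $y_i$. Then statement (a) of Theorem \ref{band} holds.
\end{prop}

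This applies, for example, to the indicators of all convex polytopes in $\R^m$ with rational vertices. Their sections are indicators of intervals, while for $m\ge2$ the class itself is not of VC type.

\section{Preliminaries for the proofs of the theorems}

The letters $c$ and $C$ denote positive constants that may change from line to line. Unless another dependence is indicated, in this section and in Section \ref{sec:tail} they depend only on $m$. For nonnegative random variables we write $U\preceq V$ if
\[
\Pb\{U>Ct\}\le C\,\Pb\{V>t\}\quad\text{for all }t>0.
\]
All our suprema reduce to countable ones, and the inequalities in the Appendix extend from finite subclasses to $\mathcal H$ by monotone convergence.

A \emph{box} is a product $A=A_1\times\dots\times A_m$ of finite intervals of positive integers, and $D(A)=\sum_{\bi\in A}H_\bi$. For $I\subseteq[m]$, define $Z_I$ as in (\ref{Z}) with the weights attached to the coordinates in $I$. By symmetry it has the law of $Z_{n,|I|}$. With independent signs $\eps_i^{(j)}$, put
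\[
D_n^I=\sum_{\bi\in[n]^m}\Big(\prod_{j\in I}\eps^{(j)}_{i_j}\Big)H_\bi .
\]
The next two lemmas are versions of known decoupling arguments; see \cite{AL,dlPG,GZ}.

\begin{lem}\label{compare}
Each of the variables $\max_{A\subseteq[n]^m}\|D(A)\|$, $\|D_n^I\|$, $Z_I$ and $\max_{l\le n}\|S_l\|$ is $\preceq\|D_n\|$.
\end{lem}

\begin{proof}
Apply Theorem \ref{MS} conditionally, to one sample at a time, with the maximum over the other upper limits of summation included in the norm. This bounds the maximum over the boxes $[l_1]\times\dots\times[l_m]$. Every $D(A)$ is a signed sum of at most $2^m$ sums over such boxes, so the first assertion follows.

Given the signs, $D_n^I$ is a signed sum of at most $2^m$ sums over product sets, each distributed as some $D(A)$. This gives the second assertion. By Cauchy--Schwarz, $Z_I^2\le\E_\eps\|D_n^I\|^2$. Hence $Z_I\preceq\|D_n^I\|$ by Theorem \ref{PZ}, which gives the third.

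For the last, give each index an independent uniform color in $\{-1,1\}^m$. Fix $m$ distinct colors and let $E_j$ be the set of indices with the $j$th of them. Let $T_l$ be the sum of $H(X_{i_1},\dots,X_{i_m})$ over $i_j\in E_j\cap[l]$, $j\in[m]$. The vector $(T_l)_{l\le n}$ is a polynomial of degree at most $m^2$ in the signs that make up the colors, and its conditional mean given the sample is $2^{-m^2}(S_l)_{l\le n}$. So $\max_l\|S_l\|\preceq\max_l\|T_l\|$ by Theorem \ref{PZ}. Given the colors, the $T_l$ are jointly distributed as sums $D(A)$, and the first assertion applies.
\end{proof}

For a finite set $E$ of indices, let $S(E)$ be the sum of $H(X_{i_1},\dots,X_{i_m})$ over all tuples of distinct elements of $E$. If $E_0,\dots,E_m$ are disjoint, inclusion and exclusion gives
\begin{equation}\label{polar}
m!\sum_{\bi\in E_1\times\dots\times E_m}H(X_{i_1},\dots,X_{i_m})=\sum_{J\subseteq[m]}(-1)^{m-|J|}S\Big(E_0\cup\bigcup_{j\in J}E_j\Big).
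\end{equation}
Taking $E_0=\emptyset$, we obtain
\begin{equation}\label{inprob}
\Pb\{\|D_n\|>2^mt\}\le2^m\max_{j\in[m]}\Pb\{\|S_{jn}\|>t\}.
\end{equation}

\begin{lem}\label{series}
Suppose that $\limsup b_{2n}/b_n<\infty$, and let $\Lambda'\in[0,\infty]$ be the infimum of the $\lambda>0$ for which
\begin{equation}\label{complete}
\sum_k\Pb\{\|D_{n_k}\|>\lambda b_{n_k}\}<\infty .
\end{equation}
Then $c\Lambda'\le\Lambda\le C\Lambda'$, with constants depending on $m$ and $\limsup b_{2n}/b_n$.
\end{lem}

\begin{proof}
The upper bound follows from Lemma \ref{compare} and the Borel--Cantelli lemma. For the lower bound, cut the positive integers into consecutive blocks of lengths $mn_k$. Cut the $k$th block into sets $E_{k,1},\dots,E_{k,m}$ of size $n_k$, and let $E_{k,0}$ be the union of the earlier blocks. For fixed $J$, one deterministic permutation of the integers turns all the sets $E_{k,0}\cup\bigcup_{j\in J}E_{k,j}$ into initial segments, of lengths at most $2mn_k$. The permuted sample has the same constant $\Lambda$. By (\ref{polar}), the sums $T_k$ over $E_{k,1}\times\dots\times E_{k,m}$ therefore satisfy $\limsup\|T_k\|/b_{n_k}\le C\Lambda$ almost surely. They are independent and $T_k$ has the law of $D_{n_k}$. The second Borel--Cantelli lemma gives $\Lambda'\le C\Lambda$.
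\end{proof}

\section{Proof of Theorem \ref{main} : arbitrary classes}

We first determine the tail of $\|D_n\|$ up to an error that depends only on the largest contribution of a single observation,
\[
R_n=\max_{i\le n}\|D(\{i\}\times[n]^{m-1})\|.
\]
We then show that $(C.i)$ and $(C.iii)$ make this error summable along $n_k$.

\subsection{A two-sided tail inequality}\label{sec:tail}

For $t>0$ put
\[
\Gamma_n(t)=\sum_{r=1}^m\exp\{-(t/w_r(n))^{2/r}\},\qquad\Theta_n(t)=\E\exp\{-(t/R_n)^{2/(m+1)}\}.
\]
For every $q>0$ we have
\begin{equation}\label{theta}
\Theta_n(t)\le C_{m,q}\,\E(1\wedge R_n/t)^q .
\end{equation}

\begin{lem}\label{tail}
There is a constant $C=C(m)$ such that for all classes, all $n$ and all $t>0$,
\begin{align}
\Pb\big\{\big|\|D_n\|-w_0(n)\big|>Ct\big\}&\le C\,\Gamma_n(t)+C\,\Theta_n(t),\label{upper}\\
\Gamma_n(Ct)&\le C\,\Pb\{\|D_n\|>t\}+C\,\Theta_n(t).\label{lower}
\end{align}
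\end{lem}

The function $\Gamma_n$ has the form of the tail of a vector valued Gaussian chaos \cite{AG93}. Upper bounds of this form for moments of canonical $U$-statistics in Banach spaces are due to Adamczak \cite{Adam}. To avoid moments and degeneracy we exchange two samples, in the spirit of Panchenko \cite{Pan}.

\begin{proof}
We omit $n$ from the notation. For $j\in I\subseteq[m]$, let
\[
R_{I,j}=\max_{i\le n}\ \sup_{|\alpha^l|_2\le1}\Big\|\sum_{\bi\in[n]^m:\ i_j=i}\Big(\prod_{l\in I\setminus\{j\}}\alpha^l_{i_l}\Big)H_\bi\Big\|.
\]
Condition on the $j$th sample and apply Lemma \ref{compare} to the kernel $(H(X_i^{(j)},\cdot))_{i\le n}$ of order $m-1$. This gives
\begin{equation}\label{rows}
R_{I,j}\preceq R,
\end{equation}
which is trivial for $m=1$.

\medskip\noindent\textbf{Upper bound.} Fix $I\subseteq[m]$ and $j\in[m]$. A prime will indicate that the $j$th sample has been replaced by an independent copy. For $\theta\in\R^n$, let $f(\theta)$ be the value of $Z_I$ for the array $\theta_{i_j}H_\bi+(1-\theta_{i_j})H'_\bi$. This is a seminorm of an affine function of $\theta$, so $f$ is convex. Its Lipschitz constant is at most $V+V'$, where
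\[
V=Z_{I\cup\{j\}}\quad\text{if }j\notin I,\qquad V=R_{I,j}\quad\text{if }j\in I.
\]
In the second case we use that the coordinatewise product of two Euclidean unit vectors has $\ell_1$ norm at most one.

Let $\theta$ be uniform on $\{0,1\}^n$ and independent of the samples. Then $(f(\theta),f(\one-\theta))$ has the law of $(Z_I,Z_I')$. Given the samples, its two components have a common median. By Theorem \ref{convex},
\[
\Pb\{|Z_I-Z_I'|>t\}\le8\,\E\exp\Big\{-\frac{t^2}{32(V+V')^2}\Big\}\le16\,\E\exp\Big\{-\frac{t^2}{128V^2}\Big\}.
\]
Let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d.\ and independent of the samples, with $\Pb\{\zeta>x\}=e^{-x^2}$ for $x\ge0$. We have shown that $|Z_I-Z_I'|\preceq\zeta V$.

Replacing the $m$ samples one after another leads from $Z_I$ to an independent copy $Z_I^*$, and $\Pb\{|Z_I-w_{|I|}|>t\}\le2\Pb\{|Z_I-Z_I^*|>t\}$. Together with (\ref{rows}) this gives, for $0\le r\le m$,
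\[
\Pb\{|Z_r-w_r|>Ct\}\le C\,\Pb\{\zeta Z_{r+1}>t\}+C\,\Pb\{\zeta R>t\},
\]
where $Z_{m+1}=w_{m+1}=0$. Put $\Pi_r=\zeta_1\cdots\zeta_r$, with $\Pi_0=1$, and $u_r(t)=\Pb\{\Pi_r|Z_r-w_r|>t\}$. Conditioning on $\Pi_r$, we get
\[
u_r(2Ct)\le Cu_{r+1}(t)+C\,\Pb\{\Pi_{r+1}w_{r+1}>t\}+C\,\Pb\{\Pi_{r+1}R>t\}.
\]
For $1\le r\le m+1$ we have $\Pb\{\Pi_r>x\}\le r\exp\{-x^{2/r}\}\le C\exp\{-x^{2/(m+1)}\}$. Iterating from $r=0$ to $r=m$ proves (\ref{upper}).

\medskip\noindent\textbf{Lower bound.} Fix $1\le r\le m$ with $w=w_r>0$. Put $I=[r]$ and $x=1\vee(C_1t/w)^{2/r}$, where $C_1\ge1$ will be chosen below. It suffices to show that one of $\Theta(t)$ and $\Pb\{\|D\|>t\}$ is at least $ce^{-Cx}$.

Suppose first that $\sum_{j\in I}R_{I,j}>w/(4\sqrt x)$ with probability at least $1/4$. By (\ref{rows}), $R>cw/\sqrt x$ with probability at least $c$. On this event $t/R\le Cx^{(m+1)/2}$, so $\Theta(t)\ge ce^{-Cx}$.

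Otherwise, with probability at least $1/4$ we have both $Z_I\ge w$ and $\sum_jR_{I,j}\le w/(4\sqrt x)$. Fix such samples. Some $\varphi\in\mathcal H$ defines through (\ref{Z}) a real $r$-linear form $T$ with $T(\alpha^1,\dots,\alpha^r)\ge3w/4$ for certain unit vectors $\alpha^j$. Obtain $\beta^j$ from $\alpha^j$ by setting to zero the entries larger than $x^{-1/2}$ in absolute value. Then $|\alpha^j-\beta^j|_1\le\sqrt x$, and changing one argument at a time gives
\[
T(\beta^1,\dots,\beta^r)\ge\frac{3w}4-\sqrt x\sum_{j\in I}R_{I,j}\ge\frac w2.
\]
The vectors $\sqrt x\beta^j$ lie in $[-1,1]^n$ and have Euclidean norm at most $\sqrt x$. We apply Theorem \ref{Rad} successively to the $r$ arguments and find
\[
\Pb_\eps\{T(\eps^{(1)},\dots,\eps^{(r)})\ge cx^{r/2}w\}\ge ce^{-Cx}.
\]
Hence $\Pb\{\|D^I\|\ge cC_1t\}\ge ce^{-Cx}$, with $c$ and $C$ independent of $C_1$. For $C_1=C_1(m)$ large enough, Lemma \ref{compare} gives $\Pb\{\|D\|>t\}\ge ce^{-Cx}$.
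\end{proof}

\subsection{The contribution of a single observation}

A \emph{box functional} assigns to each box $A$ a nonnegative measurable function $\Phi(A)$ of the variables $X_i^{(j)}$, $i\in A_j$, $j\in[m]$. We require that $\Phi(\emptyset)=0$, that $\Phi$ is monotone under inclusion, and that $\Phi(A)\le\Phi(A')+\Phi(A'')$ whenever $A$ is cut into two boxes $A'$ and $A''$.

For $J\subseteq[m]$ let $\E_J$ denote integration over the samples with numbers in $J$. For $\bi\in[n]^J$, let $A_\bi$ be the box with sides $\{i_j\}$ for $j\in J$ and $[n]$ for $j\notin J$. Put
\[
M_J=\max_{\bi\in[n]^J}\E_{J^c}\Phi(A_\bi),
\]
so that $M_\emptyset=\E\Phi([n]^m)$. The next inequality, of Hoffmann-J\o rgensen type, is known for sums of nonnegative kernels \cite[Corollary 2.2]{GLZ}. The version for box functionals can be applied to $1\wedge\Phi$, which spares us any truncation of the kernel.

\begin{lem}\label{HJ}
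For every bounded box functional and every $q\ge1$,
\[
\E\Phi([n]^m)^q\le C_{m,q}\sum_{J\subseteq[m]}\E M_J^q .
\]
\end{lem}

\begin{proof}
Let $m=1$ and write $\Phi=\Phi([n])$ and $M=M_{\{1\}}$. If $l$ is the first index with $\Phi([l])>t$, then $\Phi\le t+M+\Phi((l,n])$. Independence and monotonicity give
\[
\Pb\{\Phi>3t\}\le\Pb\{\Phi>t\}^2+\Pb\{M>t\}.
\]
For $t\ge t_0=2\cdot3^q\,\E\Phi$ we have $\Pb\{\Phi>t\}\le3^{-q}/2$. Integration gives $\E\Phi^q\le3^qt_0^q+\frac12\E\Phi^q+3^q\E M^q$, as required.

Now let $m\ge2$ and assume the result in lower dimensions. For $J\subseteq\{2,\dots,m\}$ and an interval $A_1\subseteq[n]$, put
\[
\Phi_J(A_1)=\max_{\bi\in[n]^J}\E_{J^c\setminus\{1\}}\Phi\big(A_\bi\cap(A_1\times[n]^{m-1})\big).
\]
The induction hypothesis, applied conditionally on the first sample, bounds $\E\Phi([n]^m)^q$ by $C\sum_J\E\Phi_J([n])^q$. Given the samples in $J$, $\Phi_J$ is a one-dimensional box functional. Therefore
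\[
\E\Phi_J([n])^q\le C\,\E M_{J\cup\{1\}}^q+C\,\E\big(\E_{\{1\}}\Phi_J([n])\big)^q .
\]
By monotonicity, $\E_{\{1\}}\Phi_J([n])\le\E_{J^c}\Phi([n]^m)$. For $J=\emptyset$ this is $M_\emptyset$. Otherwise it is the value at $[n]^J$ of the box functional $A\mapsto\E_{J^c}\Phi(A\times[n]^{J^c})$, of dimension $|J|<m$. The induction hypothesis bounds its $q$th moment by $C\sum_{J'\subseteq J}\E M_{J'}^q$.
\end{proof}

We shall use box functionals $\Psi$ whose law is invariant under translations of the box and which have the following three properties. First, when $[Nn]^m$ is cut into $N^m$ cubes $A$ of side $n$,
\begin{equation}\label{P1}
\Psi([Nn]^m)\le TN^{(m-1)/p+1/q}\max_A\Psi(A).
\end{equation}
Second, for all $J\subseteq[m]$ and $\bi\in[n]^J$, conditionally on the samples in $J$,
\begin{equation}\label{P2}
\Psi(A_\bi)\preceq\|D(A_\bi)\|.
\end{equation}
Third, for all $t>0$,
\begin{equation}\label{P3}
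\E(1\wedge R_n/t)^q\le C\,\E(1\wedge\Psi([n]^m)/t)^q .
\end{equation}
The constants in (\ref{P2}) and (\ref{P3}) are nonrandom and independent of $n$, but may depend on $q$ and on the space in which $H$ takes its values.

\begin{lem}\label{influence}
Suppose that for every sufficiently large $q$ there is such a functional $\Psi$, with $T$ independent of $q$. Then $(B.p)$, $(C.i)$ and $(C.iii)$ imply
\begin{equation}\label{summable}
\sum_k\Theta_{n_k}(\lambda b_{n_k})<\infty\quad\text{for every }\lambda>0.
\end{equation}
\end{lem}

\begin{proof}
By $(B.p)$ we can choose $N=2^j$ such that $b_{Nn}\ge4TN^{(m-1)/p}b_n$ for all large $n$. Then choose an admissible $q$ with $2^q\ge4N^m$. In particular $N^{1/q}\le2$. For a constant $L$ to be fixed below, let
\[
\Phi_k(A)=1\wedge\frac{\Psi(A)}{Lb_{n_k}},\qquad Y_k=\Phi_k([n_k]^m),\qquad x_k=\E Y_k^q .
\]
Each $\Phi_k$ is a bounded box functional. For large $k$, (\ref{P1}) shows that $Y_{k+j}\le\frac12\max_A\Phi_k(A)$, unless $\Phi_k(A)=1$ for one of the $N^m$ cubes. Hence
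\begin{equation}\label{rec}
x_{k+j}\le2^{-q}N^mx_k+N^m\Pb\{Y_k=1\}\le\tfrac14x_k+N^m\E Y_k^{2q}.
\end{equation}

Let $M_{k,J}$ be the variables $M_J$ for $\Phi_k$ and $n=n_k$. Since $M_{k,J}\le\E_{J^c}Y_k\le1$, Jensen's inequality gives $\E M_{k,J}^q\le x_k$. Lemma \ref{HJ} with exponent $2q$ now gives, for every $0<\eta<1$,
\[
\E Y_k^{2q}\le C\sum_J\E M_{k,J}^{2q}\le2^mC\eta^qx_k+C\sum_J\Pb\{M_{k,J}>\eta\}.
\]
Here $C=C_{m,2q}$ does not depend on $L$. Fix $\eta$ so that $2^mCN^m\eta^q\le1/4$.

Let $C'\ge1$ be the constant in (\ref{P2}). For every $\lambda_0>0$,
\[
\E_{J^c}\Phi_k(A_\bi)\le C'\lambda_0/L+C'\,\Pb_{J^c}\{\|D(A_\bi)\|>\lambda_0b_{n_k}\}.
\]
Put $\delta=\eta/(2C')$. Choose $\lambda_0$ so that $(C.iii)$ holds with $\delta$ and $\lambda_0$, and so that $\Pb\{\|D_n\|>\lambda_0b_n\}\le\delta$ for all $n$. The latter is possible by $(C.i)$ and (\ref{inprob}). Finally put $L=\lambda_0/\delta$. Then $M_{k,\emptyset}\le\eta$. For $J\ne\emptyset$, the event $M_{k,J}>\eta$ requires that some tuple from the samples in $J$ have $Q_{n_k,\delta}>\lambda_0b_{n_k}$. By symmetry and $(C.iii)$, these events have summable probabilities.

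Thus (\ref{rec}) becomes $x_{k+j}\le x_k/2+\pi_k$ with $\sum\pi_k<\infty$. It follows that $\sum x_k<\infty$. Replacing $L$ by any $\lambda>0$ changes $x_k$ by at most a constant factor. Now (\ref{P3}) and (\ref{theta}) give (\ref{summable}).
\end{proof}

\subsection{Completion of the proof}\label{sec:end}

Let
\[
\Psi(A)=\max\{\|D(A')\|:A'\subseteq A\text{ is a box with }|A_1'|=1\}.
\]
This is a box functional. A box with $|A'_1|=1$ meets at most $N^{m-1}$ of the cubes in (\ref{P1}), so (\ref{P1}) holds with $p=T=1$ and any $q$. Property (\ref{P2}) is the first assertion of Lemma \ref{compare}, applied conditionally. Property (\ref{P3}) follows from $R_n\le\Psi([n]^m)$. So Lemma \ref{influence} applies under $(B.1)$.

Assume $(C.i)$--$(C.iii)$. Then $\omega=\limsup w_0(n_k)/b_{n_k}$ is finite by (\ref{inprob}). For $\lambda>\lambda_*+\omega$, (\ref{upper}) and (\ref{summable}) show that (\ref{complete}) holds with $C\lambda$ in place of $\lambda$. By Lemma \ref{series}, $\Lambda\le C(\lambda_*+\omega)$.

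Conversely, assume $\Lambda<\infty$. Then $(C.i)$ holds, and by Lemma \ref{series}, (\ref{complete}) holds for every $\lambda>C\Lambda$. In particular $\omega\le C\Lambda$. Conditioning on the first $r$ samples and using Lemma \ref{compare}, we get
\begin{align*}
\delta\,\Pb\Big\{\max_{\bi\in[n]^r}Q_{n,\delta}(X^{(1)}_{i_1},\dots,X^{(r)}_{i_r})>Ct\Big\}&\le\Pb\Big\{\max_{A\subseteq[n]^m}\|D(A)\|>Ct\Big\}\\
&\le C\,\Pb\{\|D_n\|>t\}.
\end{align*}
This proves $(C.iii)$. Lemma \ref{influence} now gives (\ref{summable}), and (\ref{lower}) gives $(C.ii)$ with $\lambda_*\le C\Lambda$. \qed

\section{Proof of Theorem \ref{banach} : the degenerate case}

In this section constants may depend on $m$ and $B$, and $D(A)$, $D_n$ and $R_n$ refer to the randomized kernel $H^\eps$.

\subsection{Randomized kernels}

The argument of Section \ref{sec:end} applies unchanged once we have functionals satisfying (\ref{P1})--(\ref{P3}) for the given $p$. By Theorem \ref{MP}, $B$ has cotype $q$ for all large $q$. For such $q$, put
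\[
\rho(A)=(\E_\eps\|D(A)\|^2)^{1/2},\qquad\Psi(A)=\Big(\sum_{i\in A_1}\rho(\{i\}\times A_2\times\dots\times A_m)^q\Big)^{1/q}.
\]
Both are monotone by Jensen's inequality and subadditive by Minkowski's inequality, so they are box functionals.

Cut a row $A=\{i\}\times[Nn]^{m-1}$ into its $N^{m-1}$ intersections $A'$ with the cubes. Given the $X$'s and the signs of all other coordinates, the sums over the $N$ slices in a fixed direction are independent and symmetric. Using the type inequality in each of the $m-1$ directions, and then Theorem \ref{PZ}, we get $\rho(A)^p\le T^p\sum\rho(A')^p$ with $T=T(m,p,B)$. By H\"older's inequality,
\[
\rho(A)^q\le T^qN^{(m-1)(q/p-1)}\sum\rho(A')^q .
\]
Summing over $i$ bounds $\Psi([Nn]^m)^q$ by $T^qN^{(m-1)(q/p-1)}$ times the sum of $\Psi^q$ over the $N^m$ cubes. This gives (\ref{P1}).

The cotype inequality in the first direction and Theorem \ref{PZ} give $\Psi(A)\le C_q\rho(A)$ for every box. Theorem \ref{PZ} also gives $\Pb_\eps\{\|D(A)\|\ge\rho(A)/2\}\ge c$. Since $\|D(A_\bi)\|$ does not depend on the signs in the coordinates $J$, this proves (\ref{P2}). Finally, bounding the maximum in $R_n^q$ by a sum, we have $\E_\eps R_n^q\le C_q\Psi([n]^m)^q$. This implies (\ref{P3}) and proves part (a).

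\subsection{Canonical kernels}

Let $b_n=(n\LL n)^{m/2}$, which satisfies $(B.p)$ because $p>2-2/m$. Removing the signs requires a bound on expectations. It is supplied by the cotype assumption, which says that $\gamma=1+(m-1)/q>m/2$.

\begin{lem}\label{mean}
If (\ref{complete}) holds for $H^\eps$ and some $\lambda>0$, then for some $k_0$,
\[
\sum_{k\ge k_0}\E\big(\|D_{n_k}\|/b_{n_k}-\lambda\big)_+<\infty .
\]
\end{lem}

\begin{proof}
Let $\pi_k$ be the $k$th term of (\ref{complete}), and for $u>0$ let
\[
y_k(u)=\E\big[(\|D_{n_k}\|\wedge u)\one\{\|D_{n_k}\|>\lambda b_{n_k}\}\big].
\]
Take $N=2^j$ and cut $[Nn_k]^m$ into $N^m$ cubes $A$. Call $A$ heavy if $\|D(A)\|>\lambda b_{n_k}$, and let $\nu$ be the number of heavy cubes. Put
\[
f_A=(\|D(A)\|\wedge u)\one\{A\text{ is heavy}\},\qquad V=\Big(\sum_Af_A^q\Big)^{1/q}.
\]
The sums over the cubes that differ from $A$ in every side are jointly independent of $D(A)$. If $N^m\pi_k\le1/2$, then with probability at least $1/2$ none of these cubes is heavy, and in that case $\nu\le mN^{m-1}$. H\"older's inequality gives $\sum_Af_A\le\nu^{1-1/q}V$. Therefore
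\begin{equation}\label{Vlow}
\E V\ge(mN^{m-1})^{1/q-1}\sum_A\E\big[f_A\one\{\nu\le mN^{m-1}\}\big]\ge cN^\gamma y_k(u).
\end{equation}

In each sample, multiply all signs in each of the $N$ blocks by one new independent sign. This preserves the law of the array and all the norms $\|D(A)\|$. By the cotype inequality in each direction and Theorem \ref{PZ}, the new total sum has norm at least $cV$ with conditional probability at least $c$. Moreover $V\le N^{m/q}u$, and $V=0$ if $\nu=0$. Hence
\[
c\,\E V\le\E\big[(\|D_{n_{k+j}}\|\wedge N^{m/q}u)\one\{\nu\ge1\}\big]\le y_{k+j}(N^{m/q}u)+\lambda b_{n_{k+j}}N^m\pi_k .
\]
Together with (\ref{Vlow}) this gives, for all large $k$ and all $u$,
\[
y_k(u)\le C_0N^{-\gamma}\big(y_{k+j}(N^{m/q}u)+\lambda N^mb_{n_{k+j}}\pi_k\big),
\]
where $C_0$ does not depend on $N$.

Fix $N$ with $C_0N^{m/2-\gamma}\le1/4$. For large $k$ we also have $b_{n_{k+j}}\le2N^{m/2}b_{n_k}$. Iterate the last inequality $l$ times, and use $y_k(u)\le u$ and $q\ge2$. We obtain
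\[
y_k(u)\le4^{-l}u+\lambda N^mb_{n_k}\sum_{i=0}^{l-1}2^{-i-1}\pi_{k+ij}.
\]
Let $l\to\infty$, then $u\to\infty$, divide by $b_{n_k}$ and sum over $k$.
\end{proof}

Write $\widetilde D_n$ for the decoupled sum of $H$ without signs. Suppose that $H$ is canonical and that $H^\eps$ satisfies $(C.i)$--$(C.iii)$. By part (a) and Lemma \ref{series}, Lemma \ref{mean} applies. Symmetrizing one sample at a time \cite[Lemma 6.3]{LT}, we have
\[
\E(\|\widetilde D_n\|/b_n-2^m\lambda)_+\le2^m\,\E(\|D_n\|/b_n-\lambda)_+ .
\]
By Markov's inequality, (\ref{complete}) holds for $\widetilde D_n$ with $2^m\lambda+1$ in place of $\lambda$. Lemma \ref{series} gives (\ref{lil}).

Conversely, (\ref{lil}) implies (\ref{complete}) for $\widetilde D_n$. By Lemma \ref{compare} it also holds for $D_n$, with a larger $\lambda$. Lemma \ref{series} and part (a) then show that $H^\eps$ satisfies $(C.i)$--$(C.iii)$. Since $\|H_\bi\|\le\E_\eps\|D_n\|$, Lemma \ref{mean} gives $\E F<\infty$. Finally, Theorem \ref{degenerate}, applied to a norming sequence of linear functionals, shows that $H$ is canonical. \qed

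\section{Proof of Theorem \ref{example} : failure at the critical rate}

Let $X=(\xi_k,\eta_k)_{k\ge3}$ have independent components. The variable $\xi_k$ is symmetric on $\{-1,0,1\}$ with
\[
\Pb\{\xi_k\ne0\}=\pi_k=2^{-k}(\log k)^{-3},
\]
and $\eta_k$ is uniform on the signed coordinate vectors of $\R^{2^k}$. We restrict the sample space to the points $x$ for which $\tau(x)=\sup(\{3\}\cup\{k:\xi_k\ne0\})$ is finite. Let $\mathcal H$ consist of the kernels
\[
\varphi_{k,v}(x,x')=\sqrt{\log k}\,\big(\xi_k\langle v,\eta_k'\rangle+\xi_k'\langle v,\eta_k\rangle\big),\qquad k\ge3,\quad v\in\{-1,1\}^{2^k}.
\]
They are odd in each argument, so they are canonical, and the randomized array has the same law as the original one. Moreover $F(x,x')\le\sqrt{\log\tau(x)}+\sqrt{\log\tau(x')}$ and $\Pb\{\tau(X)>k\}\le2^{-k}$. Hence $F$ has all exponential moments.

\medskip\noindent\textbf{The three conditions.} The norm $\|D_n\|$ is at most the sum of two variables distributed as
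\begin{equation}\label{product}
\sup_k\sqrt{\log k}\ \Big|\sum_{i\le n}\xi_{k,i}\Big|\ \Big|\sum_{i\le n}\eta_{k,i}\Big|_1 .
\end{equation}
Fix $a\ge2$. Outside an event of probability at most $2/a$, all $\xi_{k,i}$ with $i\le n$ and $n\pi_k\le1/a$ vanish. If $n\pi_k>1/a$, Bernstein's inequality gives
\[
\Pb\Big\{\Big|\sum_{i\le n}\xi_{k,i}\Big|>3a^{3/2}\sqrt{n\pi_k}\log k\Big\}\le2k^{-a}.
\]
The last factor in (\ref{product}) has mean at most $\sqrt{n2^k}$. By the bounded differences inequality it exceeds $(1+a)\sqrt{n2^k}$ with probability at most $\exp\{-a^22^{k-1}\}$. Outside all these events, whose total probability tends to zero uniformly in $n$ as $a\to\infty$, (\ref{product}) is at most $3a^{3/2}(1+a)n$. So $\|D_n\|/n$ is bounded in probability. By Lemma \ref{compare}, the same is true of $\|S_n\|/n$, and $w_1(n)+w_2(n)=O(n)$. This gives $(C.i)$ and $(C.ii)$.

The bound on $F$ and Markov's inequality give $Q_{n,\delta}(x)\le n\sqrt{\log\tau(x)}+Cn/\delta$ for $x\in\mathcal X$. A sample of size $n_k$ contains a point with $\tau>2k$ with probability at most $2^{-k}$, for $k\ge2$. This proves $(C.iii)$ for both $r=1$ and $r=2$.

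\medskip\noindent\textbf{Failure of the LIL.} Let $n=2^k$ and $l=\lceil(\log k)^{3/4}\rceil$. For large $k$, the probability that exactly $l$ of the variables $\xi_k$ in the first sample equal one and the others vanish is
\[
\binom nl\Big(\frac{\pi_k}2\Big)^l(1-\pi_k)^{n-l}\ge\tfrac12(2l\log^3k)^{-l}\ge\frac1k .
\]
In the second sample, the expected number of coordinates that occur exactly once among the $\eta_{k,i}$ is at least $n/e$. By the bounded differences inequality, $|\sum_i\eta_{k,i}|_1\ge n/4$ with probability tending to one. All $\xi_{k,i}$ in this sample also vanish with probability tending to one. Thus $\|D_n\|\ge n(\log k)^{5/4}/4$ with probability at least $1/(2k)$ for large $k$. The series (\ref{complete}) diverges for every $\lambda$, and $\Lambda=\infty$ by Lemma \ref{series}. \qed

\section{Proof of Theorem \ref{band} : conditional $U$-statistics}

Here constants may depend on the model and on $c_0$, but not on $n$ or $h$. Only finitely many $h$ occur for each $n$, and each $\Delta_n(h)$ is finite almost surely. Hence (a) implies (b).

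Assume (b). Fix a large $n=n_k$ and a dyadic $h\ge a_n$, and put $\ell=|\log h|\vee\LL n$. Let $\mathcal H$ consist of the centered and symmetrized kernels of the statistics $U_n(g,h',\bt)$ with $h/2<h'\le h$. Then $\|S_l\|=|I_l^m|\Delta_l(h)$. We apply (\ref{upper}) with $t=Ln^mv_n(h)$, where $L$ is a large constant. Since $a_n$ decreases, (b) and (\ref{inprob}) give $w_0(n)\le t$.

\medskip\noindent\textbf{The term $\Gamma_n$.} Cut $\R$ into $1/h$ intervals of probability $h$ under the law of $X_1$, and enlarge each by $h$ on both sides. Call the resulting intervals windows. Each has probability at most $Ch$. Before centering and symmetrization, every kernel is bounded by $Ch^{-m}G(\mathbf y)\one_W(\bx)$ for one of the $h^{-m}$ products $W$ of windows. In particular the centering constants are bounded. We claim that
\begin{equation}\label{squares}
\E\max_W\frac1{n^m}\sum_{\bi\in[n]^m}(G^2\one_W)_\bi\le Ch^m,
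\end{equation}
where the subscript denotes evaluation at the decoupled samples.

The average over $[n]^m$ is an average of averages over cyclic di\-ag\-o\-nals, each consisting of $n$ i.i.d.\ terms. So it suffices to treat one diagonal. If $s<\infty$, put $u=(n/\log n)^{1/s}$. By (\ref{moment}), the part with $G>u$ contributes at most $Cu^{2-s}\le Ch^m$. By Bernstein's inequality and a union bound over $h^{-m}\le Cn$ products, the part with $G\le u$ contributes at most $C(h^m+u^2\log n/n)\le Ch^m$. If $s=\infty$, the latter argument applies with $u=\sup G$. This proves (\ref{squares}).

By Cauchy--Schwarz, $Z_{n,r}^2\le n^{m-r}\sup_\varphi\sum_\bi\varphi_\bi^2$. Thus $w_r(n)\le Cn^{m-r/2}h^{-m/2}$, and
\[
t/w_r(n)\ge cL\sqrt\ell\,n^{(r-1)/2}\ge cL\ell^{r/2}.
\]
For large $L$ it follows that $\Gamma_n(t)\le me^{-3\ell}\le mh(\log n)^{-2}$. This is summable over dyadic $h$ and over $k$.

\medskip\noindent\textbf{The term $\Theta_n$.} The envelope of $\mathcal H$ has $L_s$ norm at most $Ch^{-m}$. Hence $R_n$ has $L_s$ norm at most $Cn^{m-1+1/s}h^{-m}$, that is,
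\[
\|R_n/t\|_{L_s}\le C(a_n/h)^{m/2}(\log n)^{1/s-1/2}\ell^{-1/2}.
\]
Use (\ref{theta}) with $q=s\wedge3$. For $h\le\sqrt{a_n}$ we have $\ell\ge c\log n$. Splitting the sum at $\sqrt{a_n}$, we get
\[
\sum_{h\ge a_n}\Theta_n(t)\le C(\log n)^{-q(1-1/s)}+Ca_n^{qm/4}.
\]
This is summable over $k$, because $q(1-1/s)>1$.

By (\ref{upper}) and Lemma \ref{compare}, the probabilities of the events $\max_{l\le n_k}\|S_l\|>Ct$ are summable over $h\ge a_{n_k}$ and $k$. For $n_{k-1}<l\le n_k$ we have $a_l\ge a_{n_k}$ and $|I_l^m|v_l(h)\ge cn_k^mv_{n_k}(h)$. The Borel--Cantelli lemma gives (a). \qed

\medskip\noindent\textbf{Proof of Proposition \ref{sections}.} We verify (b), with the notation above and arbitrary $n$. By Lemma \ref{compare} it suffices to show that $\E\|D_n\|\le Cn^mv_n(h)$. Let $P$ be the law of $(X_1,Y_1)$ and $P_n^{(j)}$ the empirical measure of the $j$th sample. Then $n^{-m}D_n$ is obtained by integrating the kernels against
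\[
P_n^{(1)}\times\dots\times P_n^{(m)}-P^m=\sum_{j=1}^mP_n^{(1)}\times\dots\times P_n^{(j-1)}\times(P_n^{(j)}-P)\times P^{m-j}.
\]
By the triangle inequality we may use the unsymmetrized kernels. Consider those associated with a fixed product $W_1\times\dots\times W_m$ of windows. Since $nh\ge c\ell$, each $P_n^{(i)}(W_i\times\R)$ has $L_\ell$ norm at most $C(h+\ell/n)\le Ch$.

Fix all arguments except the $j$th. The products of a section of $g$ with $K((t_j-\cdot)/h')$ form a class of VC type with envelope $C\one_{W_j}$, with uniform characteristics. By Theorem \ref{entropy}, the supremum of $|P_n^{(j)}-P|$ over this class has $L_\ell$ norm at most $C\sqrt{\ell h/n}$. The remaining factors of the kernel are bounded by $Ch^{-m}\prod_{i\ne j}\one_{W_i}$. By Minkowski's inequality and independence, the supremum of the $j$th term above therefore has $L_\ell$ norm at most
\[
Ch^{-m}h^{m-1}\sqrt{\ell h/n}\le Cv_n(h).
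\]
Taking the maximum over the $h^{-m}\le e^{m\ell}$ products of windows multiplies this bound by at most $e^m$. \qed

\appendix
\section{Appendix}

We collect the published results used above. Throughout, $\eps_i$ are independent random signs.

\begin{theor}[Maurey and Pisier \cite{MP}]\label{MP}
A Banach space of type $p>1$ has cotype $q$ for all sufficiently large $q<\infty$.
\end{theor}

\begin{theor}[{\cite{GZ}; see \cite[Theorem 1]{AL}}]\label{degenerate}
A real symmetric kernel that satisfies (\ref{lil}) is canonical.
\end{theor}

\subsection{Moment bounds}

\begin{theor}[{\cite[Section 3.2]{dlPG}}]\label{PZ}
Let $\xi$ be a polynomial of degree at most $d$ in the $\eps_i$, with coefficients in a normed space. For $1\le q<\infty$, the quantities $(\E\|\xi\|^q)^{1/q}$ and $\sigma=(\E\|\xi\|^2)^{1/2}$ agree up to factors depending only on $d$ and $q$. Consequently, by the Paley--Zygmund inequality, $\Pb\{\|\xi\|\ge\sigma/2\}\ge c_d>0$.
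\end{theor}

The next bound is the standard combination of symmetrization with Dudley's subgaussian entropy estimate.

\begin{theor}[{\cite[Sections 2.2, 2.3 and 2.14.1]{VW}}]\label{entropy}
Let $\mathcal G$ be a countable class of VC type with bounded envelope $G$, and let $P_n$ be the empirical measure of a sample from $P$. For $q\ge1$,
\[
\Big\|\sup_{g\in\mathcal G}|(P_n-P)g|\Big\|_{L_q}\le C\sqrt{q/n}\ \big\|(P_nG^2)^{1/2}\big\|_{L_q},
\]
where $C$ depends only on the characteristics $A$ and $v$.
\end{theor}

\subsection{Tail inequalities}

\begin{theor}[Montgomery-Smith \cite{MS93}]\label{MS}
There is a universal $C$ such that for i.i.d.\ random vectors $\xi_i$ in a Banach space and all $t>0$,
\[
\Pb\Big\{\max_{l\le n}\Big\|\sum_{i\le l}\xi_i\Big\|>Ct\Big\}\le C\,\Pb\Big\{\Big\|\sum_{i\le n}\xi_i\Big\|>t\Big\}.
\]
\end{theor}

\begin{theor}[Talagrand \cite{Tal}]\label{convex}
Let $f:\R^n\to\R$ be convex and $L$-Lipschitz for the Euclidean norm, let $\theta$ be uniform on $\{0,1\}^n$, and let $M$ be a median of $f(\theta)$. Then for all $t>0$,
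\[
\Pb\{|f(\theta)-M|>t\}\le4\exp\{-t^2/(8L^2)\}.
\]
\end{theor}

\begin{theor}[Montgomery-Smith \cite{MS90}]\label{Rad}
There are universal $c,C>0$ such that for all $x\ge1$, $a\in\R^n$ and $u\in[-1,1]^n$ with $|u|_2^2\le x$,
\[
\Pb\Big\{\sum_ia_i\eps_i\ge c\sum_ia_iu_i\Big\}\ge ce^{-Cx}.
\]
\end{theor}

\end{document}
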